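\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{prop}[theorem]{PROPOSITION}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{REMARK}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\Ev}{\mathcal E_{\rm even}}
\newcommand{\K}{\mathbf K}
\title{A short proof of the $L^p$ boundedness of the wave operators\\ for matrix Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Weder's theorem that the wave operators for matrix Schr\"odinger equations on the half line are bounded in $L^p(\R^+,\C^n)$, $1<p<\infty$, for every selfadjoint boundary condition and every selfadjoint potential with $\int_0^\infty(1+x)|V(x)|\,dx<\infty$. Green's formula and the unitarity of the scattering matrix give $|k\,dS/dk|\le C$ for all real $k\neq0$, so that Mikhlin's multiplier theorem applies. The proof needs neither the low-energy analysis of the Jost matrix nor Wiener's lemma, and it does not distinguish the generic from the exceptional case. It also covers the line with a point interaction. When the scattering matrix is the identity at zero and infinite energy, it gives boundedness in $L^1$ and $L^\infty$ under a moment condition of order $\gamma>1$, in place of $\gamma>5/2$.
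\end{abstract}

\section{Introduction.}

This paper concerns the wave operators of the problem
\begin{equation}\label{eq}
i\frac{\partial u}{\partial t}=\Big(-\frac{\partial^2}{\partial x^2}+V(x)\Big)u,\quad x\in\R^+:=(0,\infty),
\qquad -B^\dagger u(t,0)+A^\dagger\frac{\partial u}{\partial x}(t,0)=0,
\end{equation}
where $u$ takes values in $\C^n$ and the dagger is the adjoint. Throughout, the measurable $n\times n$ matrix potential $V$ and the constant $n\times n$ matrices $A,B$ satisfy
\begin{gather}
V(x)=V(x)^\dagger,\qquad \int_0^\infty(1+x)\,|V(x)|\,dx<\infty,\label{V}\\
A^\dagger B=B^\dagger A,\qquad A^\dagger A+B^\dagger B>0.\label{AB}
\end{gather}
All selfadjoint boundary conditions at $x=0$ arise in this way \cite{AW}, among them the vertex conditions of quantum star graphs. Weder \cite{W22} proved that under these hypotheses the wave operators are bounded in $L^p$, $1<p<\infty$. He also treated $p=1,\infty$, for potentials with a finite moment of order $\gamma>5/2$ whose scattering matrix is the identity at zero and infinite energy, and he obtained the corresponding results on the line. Such bounds transfer dispersive and Strichartz estimates from the free equation to \eqref{eq}. We give a simpler proof of all these results, and we lower $\gamma>5/2$ to $\gamma>1$.

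For the scalar equation on the line, boundedness for $1<p<\infty$ goes back to Weder \cite{W99} and to Galtbayar and Yajima \cite{GY}. D'Ancona and Fanelli \cite{DF} required one moment of the potential in the generic case, and two in the exceptional case, where there is a resonance at zero energy. Delta potentials were included in \cite{DMW}. Huang and Yao \cite{HY} recently showed, for rapidly decaying or compactly supported scalar potentials, that the bounds for $p=1,\infty$ fail without the condition at zero energy.

The difficulty under \eqref{V} is the behavior of the scattering matrix $S(k)=-J(-k)J(k)^{-1}$ at $k=0$, where the Jost matrix $J$ may be neither invertible nor differentiable. The proof in \cite{W22} rests on the theorem of Naumkin and Weder \cite{NW} that $S-S(\infty)$ has an integrable Fourier transform (see \cite{AM,EKMT} for the Dirichlet and the scalar cases). That theorem in turn uses Wiener's lemma, the small-energy analysis of $J$ in \cite{AKW} and the high-energy analysis in \cite{AW13}.

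We never estimate $J(k)^{-1}$. Let $\Psi$ be the physical solution, and let $\Phi=e^{-ikx}I+e^{ikx}S(k)$ be its asymptotic form. With a dot denoting $d/dk$, Green's formula gives
\begin{equation}\label{delay}
k\,\dot S(k)=\frac12\big(I-S(k)^2\big)+ik\,S(k)\int_0^\infty\big(\Psi^\dagger\Psi-\Phi^\dagger\Phi\big)\,dx .
\end{equation}
As $S$ is unitary, the integrand is at most $C|k|^{-1}\int_x^\infty|V|$, and this is integrable in $x$ by \eqref{V}. Hence $k\dot S$ is bounded, and $S$ is a Fourier multiplier in $L^p$ by Mikhlin's theorem.

Identity \eqref{delay} is the time-delay formula of Eisenbud, Wigner \cite{Wig} and Smith \cite{Sm}. Bounds on derivatives of scattering coefficients have served in $L^p$ theory before \cite{DMW,Z}, and the representation of the wave operators through the Marchenko kernel is that of \cite{W22}. To our knowledge, what is new is the observation that the time-delay formula yields Mikhlin's condition, at all energies at once, under \eqref{V} alone. We also prove the classical facts on Jost solutions and wave operators that we need. Apart from the selfadjointness of the Hamiltonian, the $L^p$ bounds rely only on the three textbook results listed in Section~\ref{notation}.

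Section~\ref{notation} fixes the notation. Sections~\ref{half} and~\ref{line} state the theorems for the half line and for the line, and Section~\ref{proofs} proves them. The appendix contains an estimate that is used only for $p=1,\infty$.

\section{Notation}\label{notation}

We write $|M|$ for the operator norm of a matrix, a prime for $d/dx$ and a dot for $d/dk$. Constants $C$, and those implied by $O(\cdot)$, do not depend on the variables $x,y,k,l$. We say that $V\in L^1_\gamma$ if $(1+|x|)^\gamma|V(x)|$ is integrable.

The Fourier transform is $\F Z(k)=(2\pi)^{-1/2}\int_\R e^{-ikx}Z(x)\,dx$. For a bounded matrix function $M$ we put $M(D)Z=\F^{-1}(M\F Z)$. Convolution with $G$ is denoted by $Q(G)$. The Hilbert transform is $\mathcal H=-i\operatorname{sign}(D)$, so that $\frac12(I\pm i\mathcal H)$ is the projection on the frequencies $\pm k>0$.

Restriction from $\R$ to $\R^+$ is denoted by $\mathcal R$. For a matrix $\Sigma=\Sigma^\dagger=\Sigma^{-1}$, the operator $\E_\Sigma$ extends a function $Y$ from $\R^+$ to $\R$ by the rule $(\E_\Sigma Y)(-x)=\Sigma Y(x)$, $x>0$. The even extension is $\Ev:=\E_I$. These operators are bounded in every $L^p$.

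We use the following standard results, entry by entry for matrices; see \cite{G}.
\begin{itemize}
\item[(S)] \emph{Schur's test.} If $\sup_x\int|N(x,y)|\,dy$ and $\sup_y\int|N(x,y)|\,dx$ are finite, the operator with kernel $N$ and its adjoint are bounded in $L^p$, $1\le p\le\infty$.
\item[(M)] \emph{Mikhlin's theorem.} If $M\in C^1(\R\setminus\{0\})$ and $|M(k)|+|k\dot M(k)|\le C$, then $M(D)$ is bounded in $L^p(\R)$, $1<p<\infty$.
\item[(HY)] \emph{The Hausdorff--Young inequality.} If $1<q\le2$ and $1/q+1/q'=1$, then $\F^{-1}$ maps $L^q$ into $L^{q'}$. In particular, if $h$ is locally absolutely continuous on $\R$ and $h,\dot h\in L^q$, then $(1+|x|)\F^{-1}h\in L^{q'}$, and so $\F^{-1}h\in L^1$ by H\"older's inequality.
\end{itemize}

\section{The wave operators on the half line}\label{half}

Let $H$ be the operator $-d^2/dx^2+V$ in $L^2(\R^+,\C^n)$. Its domain consists of the $Y\in L^2$ such that $Y,Y'$ are locally absolutely continuous on $[0,\infty)$, $-Y''+VY\in L^2$, and
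\begin{equation}\label{bc}
-B^\dagger Y(0)+A^\dagger Y'(0)=0 .
\end{equation}
This is the usual selfadjoint realization, which can equally be defined by its quadratic form \cite[Chapter 3]{AW}. Let $H_0$ be $-d^2/dx^2$ with the Neumann condition, and let
\[
W_\pm(H,H_0):=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}.
\]
The operator $\K$ with the Marchenko kernel $K(x,y)$, the scattering matrix $S(k)$, and its limit $S_\infty$ at infinity are constructed in Propositions~\ref{jost} and~\ref{scat}. We set
\[
F_s(y):=\frac1{2\pi}\int_\R\big(S(k)-S_\infty\big)e^{iky}\,dk,
\]
the integral being taken in the $L^2$ sense. The main result is the following theorem of \cite{W22}.

\begin{theorem}\label{main}
Assume \eqref{V} and \eqref{AB}. Then, in $L^2(\R^+,\C^n)$,
\begin{equation}\label{formula}
W_\pm(H,H_0)=(I+\K)\,\mathcal R\Big[\tfrac12(I\pm i\mathcal H)+\tfrac12(I\mp i\mathcal H)S_\infty+\tfrac12(I\mp i\mathcal H)Q(F_s)\Big]\Ev .
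\end{equation}
For $1<p<\infty$, the operators $W_\pm(H,H_0)$ and their adjoints extend uniquely from $L^2\cap L^p$ to bounded operators in $L^p(\R^+,\C^n)$, and \eqref{formula} holds in $L^p(\R^+,\C^n)$.
\end{theorem}

For the endpoints we write $S(0):=\lim_{k\to0}S(k)$.

\begin{theorem}\label{end}
Assume \eqref{V} and \eqref{AB}, that $V\in L^1_\gamma$ for some $\gamma>1$, and that $S(0)=S_\infty=I$. Then the functions $P_\pm(x):=\frac1{2\pi}\int_{\pm k<0}(S(k)-I)e^{ikx}\,dk$ belong to $L^1(\R)$, and
\[
W_\pm(H,H_0)=(I+\K)\big(I+\mathcal R\,Q(P_\pm)\,\Ev\big).
\]
The operators $W_\pm(H,H_0)$ and their adjoints extend to bounded operators in $L^1(\R^+,\C^n)$ and in $L^\infty(\R^+,\C^n)$.
\end{theorem}

\begin{remark}
We neither use nor reprove the result of \cite{NW} that $F_s\in L^1$ under \eqref{V}. We show that $F_s\in L^r$ for all $1<r<\infty$, which is enough for the convolution in \eqref{formula} to converge absolutely on $L^p$.
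\end{remark}

\section{The wave operators on the line}\label{line}

As in \cite{AW,W22}, we fold the line onto the half line. For $Z=(Z_+,Z_-)^T\in L^2(\R^+,\C^{2n})$, define $\mathbf UZ\in L^2(\R,\C^n)$ by $(\mathbf UZ)(\pm x)=Z_\pm(x)$, $x>0$. Given a selfadjoint $n\times n$ potential $\mathcal V\in L^1_1(\R)$, put $V(x)=\operatorname{diag}(\mathcal V(x),\mathcal V(-x))$, and take any $2n\times2n$ matrices $A,B$ that satisfy \eqref{AB}. Then $H_\R:=\mathbf UH\mathbf U^\dagger$ is $-d^2/dx^2+\mathcal V$ with a general point interaction at the origin. Let $H_{0,\R}$ be $-d^2/dx^2$ on the Sobolev space $\mathbf H^{(2)}(\R,\C^n)$.

The $n\times n$ blocks of $S$ are the transmission and reflection coefficients, and the scattering matrix on the line is
\begin{equation}\label{SR}
S_\R(k)=\begin{pmatrix}T_l(k)&R(k)\\ L(k)&T_r(k)\end{pmatrix}:=S(k)\,\Sigma_1,\qquad \Sigma_1:=\begin{pmatrix}0&I_n\\ I_n&0\end{pmatrix}.
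\end{equation}

\begin{theorem}\label{mainline}
The wave operators $W_\pm(H_\R,H_{0,\R})$ exist and are complete. For $1<p<\infty$, they and their adjoints extend uniquely to bounded operators in $L^p(\R,\C^n)$.
\end{theorem}

\begin{theorem}\label{endline}
If, moreover, $\mathcal V\in L^1_\gamma$ for some $\gamma>1$, and $S_\R(k)\to I_{2n}$ both as $k\to0$ and as $|k|\to\infty$, then $W_\pm(H_\R,H_{0,\R})$ and their adjoints extend to bounded operators in $L^1(\R,\C^n)$ and in $L^\infty(\R,\C^n)$.
\end{theorem}

\section{Scattering theory and the proofs of the $L^p$ bounds}\label{proofs}

\subsection{Scattering theory on the half line}

We consider, for real $k\ne0$, the equation
\begin{equation}\label{stat}
-Y''+VY=k^2Y,\qquad x\ge0,
\end{equation}
and we put $\sigma(x):=\int_x^\infty|V(y)|\,dy$ and $a:=\int_0^\infty y|V(y)|\,dy=\int_0^\infty\sigma(x)\,dx$. The first two propositions are classical \cite{AM,DT,AW}.

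\begin{prop}\label{jost}
Equation \eqref{stat} has an $n\times n$ matrix solution $f(k,x)$, the Jost solution, such that $f$ and $f'$ are continuous in $(k,x)$ and
\begin{equation}\label{fest}
|f|\le C,\qquad |f-e^{ikx}I|\le C\int_x^\infty\min\big(y,|k|^{-1}\big)|V(y)|\,dy,\qquad |f'-ike^{ikx}I|\le C\sigma(x).
\end{equation}
Moreover,
\begin{equation}\label{K}
f(k,x)=e^{ikx}I+\int_x^\infty K(x,y)e^{iky}\,dy,\qquad |K(x,y)|\le C\sigma\Big(\frac{x+y}2\Big).
\end{equation}
The operator $\K Y(x):=\int_x^\infty K(x,y)Y(y)\,dy$ satisfies the hypothesis of {\rm(S)} and is compact in $L^2$.
\end{prop}

\begin{proof}
Let $d_k(s):=\int_0^se^{2ikz}dz=e^{iks}k^{-1}\sin ks$. With $y_0:=x$, define
\[
e^{-ikx}f(k,x):=I+\sum_{j\ge1}\int_{x<y_1<\dots<y_j}\ \prod_{\nu=1}^jd_k(y_\nu-y_{\nu-1})\;V(y_1)\cdots V(y_j)\,dy_1\cdots dy_j .
\]
Since $|d_k(s)|\le s$, the $j$th term is at most $a^j/j!$. Hence $f$ is continuous, $|f|\le e^a$, and
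\[
f(k,x)=e^{ikx}I+\int_x^\infty\frac{\sin k(y-x)}k\,V(y)f(k,y)\,dy .
\]
This equation and its derivatives in $x$ give \eqref{stat}, \eqref{fest} and the continuity of $f'$.

The product of the $d_k$ equals $\int_0^\infty e^{2ikz}c(z)\,dz$, where $c$ is the convolution of the characteristic functions of the intervals $[0,y_\nu-y_{\nu-1}]$. We have $0\le c\le y_1\cdots y_{j-1}$, and $c(z)=0$ for $z>y_j-x$. The $j$th term is therefore $\int_0^\infty e^{2ikz}b_j(x,z)\,dz$ with $|b_j(x,z)|\le\sigma(x+z)\,a^{j-1}/(j-1)!$. This gives \eqref{K} with $K(x,x+2z):=\frac12\sum_jb_j(x,z)$. Both integrals in (S) are finite because $\sigma\in L^1$. Finally, $|K(x,y)|\le C\sigma(x)$ for $y\ge x$, so $\iint|K|^2\le C\int\sigma<\infty$.
\end{proof}

From now on we often write the argument $k$ as a subscript. The Wronskian of two matrix functions is $[F,G]:=F^\dagger G'-(F')^\dagger G$. If $F$ and $G$ solve \eqref{stat} with parameters $l$ and $k$, we have Green's formula
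\begin{equation}\label{green}
[F,G]'=(l^2-k^2)\,F^\dagger G .
\end{equation}
The Jost matrix is $J(k):=f(-k,0)^\dagger B-f'(-k,0)^\dagger A$.

\begin{prop}\label{scat}
For real $k\neq0$, $J(k)$ is invertible, and $S(k):=-J(-k)J(k)^{-1}$ is continuous and unitary, with $S(-k)=S(k)^\dagger$. The physical solution $\Psi_k:=f_{-k}+f_kS(k)$ satisfies \eqref{bc}, and $[\Psi_l,\Psi_k](0)=0$ for all real $k,l\ne0$. There is a matrix $S_\infty$ such that $S(k)=S_\infty+O(1/|k|)$ as $|k|\to\infty$.
\end{prop}

\begin{proof}
By \eqref{green} the Wronskians of $f_{\pm k}$ are constant. Letting $x\to\infty$, we find $[f_{\pm k},f_{\pm k}]=\pm2ikI$ and $[f_{\pm k},f_{\mp k}]=0$. In particular, the $2n$ columns of $f_k$ and $f_{-k}$ are a basis of solutions. Let $\varphi$ be the solution with $\varphi(0)=A$, $\varphi'(0)=B$, and write $\varphi=f_{-k}\alpha+f_k\beta$. Then
\[
J(k)=[f_{-k},\varphi]=-2ik\alpha,\qquad J(-k)=[f_k,\varphi]=2ik\beta,\qquad 0=[\varphi,\varphi]=2ik(\beta^\dagger\beta-\alpha^\dagger\alpha),
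\]
the last by \eqref{AB}. If $\alpha v=0$, then $\beta v=0$, so $Av=Bv=0$ and $v=0$. Thus $\alpha$ is invertible and $S(k)=\beta\alpha^{-1}$ is unitary. By definition, $S$ is continuous and $S(-k)=S(k)^{-1}$. Further, $\Psi_k=\varphi\alpha^{-1}$, so that $\Psi_k(0)=A\alpha^{-1}$ and $\Psi_k'(0)=B\alpha^{-1}$. The assertions on $\Psi$ now follow from $A^\dagger B=B^\dagger A$.

Let $\Pi$ be the orthogonal projection on the range of $A$. By \eqref{fest}, $\Psi_k(0)=I+S_k+O(1/|k|)$ and $\Psi_k'(0)=ik(S_k-I)+O(1)$. Since $(I-\Pi)\Psi_k(0)=0$, we get $(I-\Pi)(I+S_k)=O(1/|k|)$. By \eqref{bc}, $A^\dagger(S_k-I)=O(1/|k|)$, and hence $\Pi(S_k-I)=O(1/|k|)$. Adding the two estimates gives the claim with $S_\infty=2\Pi-I$.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{key}
$S\in C^1(\R\setminus\{0\})$, and $|k\dot S(k)|\le C$ for all real $k\ne0$.
\end{prop}

\begin{proof}
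Since $S(-k)=S(k)^\dagger$, it is enough to consider $k,l>0$. Put
\[
\Phi_k(x):=e^{-ikx}I+e^{ikx}S_k,\qquad \Delta(l,k):=\int_0^\infty\big(\Psi_l^\dagger\Psi_k-\Phi_l^\dagger\Phi_k\big)\,dx .
\]
By \eqref{fest} and $|S_k|=1$, the functions $\Psi_k,\Phi_k$ are bounded uniformly in $k$ and $x$, while $|\Psi_k-\Phi_k|\le C\sigma(x)/k$ and $|\Psi_k'-\Phi_k'|\le C\sigma(x)$. Since $\sigma\in L^1$, dominated convergence shows that $\Delta$ is continuous, and
\begin{equation}\label{Dest}
|\Delta(k,k)|\le C/k .
\end{equation}
Formula \eqref{green} applies to $\Psi$, and also to $\Phi$, which solves \eqref{stat} with $V=0$. The difference $[\Psi_l,\Psi_k]-[\Phi_l,\Phi_k]$ tends to zero as $x\to\infty$, and $[\Psi_l,\Psi_k](0)=0$. Integrating over $\R^+$, we obtain
\begin{equation}\label{two}
(l^2-k^2)\Delta(l,k)=[\Phi_l,\Phi_k](0)=ik(S_l^\dagger+I)(S_k-I)+il(S_l^\dagger-I)(S_k+I).
\end{equation}
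The right-hand side equals $i(k+l)S_l^\dagger(S_k-S_l)+i(k-l)(S_k-S_l^\dagger)$. Therefore, for $l\ne k$,
\[
\frac{S_k-S_l}{k-l}=\frac{I-S_lS_k}{k+l}+iS_l\,\Delta(l,k).
\]
Letting $l\to k$, we see that $S$ has the continuous derivative
\begin{equation}\label{ode}
\dot S(k)=\frac{I-S(k)^2}{2k}+iS(k)\Delta(k,k).
\end{equation}
The bound follows from \eqref{Dest} and $|S(k)|=1$.
\end{proof}

We now compute the wave operators by the usual wave packet argument. To cover the line at the same time, we let $\Sigma=\Sigma^\dagger=\Sigma^{-1}$ be arbitrary, and we denote by $H_\Sigma$ the operator $-d^2/dx^2$ on $\R^+$ with the conditions $Y(0)=\Sigma Y(0)$, $Y'(0)=-\Sigma Y'(0)$. Thus $H_I=H_0$. These conditions say that $\E_\Sigma Y\in\mathbf H^{(2)}(\R,\C^n)$, so $\F\E_\Sigma$ turns $H_\Sigma$ into multiplication by $k^2$ on the space of $g\in L^2(\R,\C^n)$ with $g(-k)=\Sigma g(k)$.

\begin{prop}\label{wave}
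The wave operators $W_\pm(H,H_\Sigma)$ exist, and
\begin{equation}\label{W}
W_\pm(H,H_\Sigma)=(I+\K)\,\mathcal R\,M_\pm(D)\,\E_\Sigma,\qquad
M_\pm(k):=\begin{cases}I,&\pm k>0,\\ S(k)\Sigma,&\pm k<0.\end{cases}
\end{equation}
\end{prop}

\begin{proof}
Fix the sign, and let $T$ be the operator on the right-hand side, which is bounded in $L^2$. By density, it suffices to consider $Y$ with $g:=\F\E_\Sigma Y\in C_0^\infty(\R\setminus\{0\})$. Let $Y_t:=e^{-itH_\Sigma}Y$. By \eqref{K} and $\Sigma g(k)=g(-k)$,
\[
\sqrt{2\pi}\,(TY_t)(x)=\int_\R f(k,x)M_\pm(k)e^{-itk^2}g(k)\,dk=\int_{\pm k>0}\Psi_{-k}(x)\,e^{-itk^2}g(k)\,dk .
\]
Hence $TY_t$ satisfies \eqref{bc}, and $(-d^2/dx^2+V)TY_t=TH_\Sigma Y_t\in L^2$. So $TY_t$ lies in the domain of $H$ and $i\partial_tTY_t=HTY_t$, which gives $TY_t=e^{-itH}TY$. It follows that $\|TY-e^{itH}Y_t\|=\|TY_t-Y_t\|$. Now
\[
TY_t-Y_t=\K Y_t+(I+\K)\,\mathcal R\,\F^{-1}\big(e^{-itk^2}h\big),\qquad h:=(M_\pm-I)g .
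\]
Let $t\to\pm\infty$. The first term tends to zero, because $\K$ is compact and $Y_t\to0$ weakly. The function $h$ is $C^1$ with compact support in $\{\pm k>0\}^c\setminus\{0\}$, where $tk<0$. On this support the phase $kx-tk^2$ has derivative $x-2tk\ge c(x+|t|)$ for $x>0$, with $c>0$ depending on $g$. One integration by parts gives $\F^{-1}(e^{-itk^2}h)(x)=O\big((x+|t|)^{-1}\big)$, which tends to zero in $L^2(\R^+)$. Thus $e^{itH}Y_t\to TY$.
\end{proof}

\subsection{Boundedness on the half line}\label{bhalf}

We prove the bounds for an arbitrary $\Sigma$. Theorems~\ref{main} and~\ref{end} correspond to $\Sigma=I$.

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{key}, $M_\pm$ satisfies the hypothesis of (M). By Proposition~\ref{jost}, $\K$ satisfies that of (S). So every factor in \eqref{W} is bounded in $L^p$, $1<p<\infty$, and hence so is $W_\pm(H,H_\Sigma)$. The adjoints are bounded by duality, and the extensions are unique by density.

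For $\Sigma=I$ we have $M_\pm(D)=\frac12(I\pm i\mathcal H)+\frac12(I\mp i\mathcal H)S(D)$. Since $S-S_\infty\in L^2$, we also have $S(D)=S_\infty+Q(F_s)$ in $L^2$. This gives \eqref{formula} in $L^2$. By (M), $\mathcal H$ and $(S-S_\infty)(D)$ are bounded in $L^p$, so the formula extends to $L^p$.

The extension of $Q(F_s)$ to $L^p$ is still given by the convolution integral, because $F_s\in L^r$ for all $1<r<\infty$. Indeed, take $\phi\in C_0^\infty(\R)$ equal to one near zero. The inverse Fourier transform of $\phi(S-S_\infty)$ is in $L^r$, by (M) applied to the Schwartz function $\F^{-1}\phi$. That of $(1-\phi)(S-S_\infty)$ is in $L^r$ by (HY), since this function and its derivative are $O((1+|k|)^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{end}]
Suppose that $S(0)=S_\infty=\Sigma$ and, without loss of generality, that $\gamma=1+\varepsilon$ with $0<\varepsilon\le1$. The function $h_\pm:=M_\pm-I$ equals $(S-\Sigma)\Sigma$ for $\pm k<0$ and vanishes for $\pm k>0$. It is continuous at $k=0$, because $S(0)=\Sigma$. Both $h_\pm$ and $\dot h_\pm$ are $O(1/|k|)$ at infinity, by Propositions~\ref{scat} and~\ref{key}. At zero, $\dot h_\pm=O(|k|^{\varepsilon/2-1})$ by Proposition~\ref{low}. Hence $h_\pm$ is locally absolutely continuous, and $h_\pm,\dot h_\pm\in L^q$ for $q>1$ close to one. By (HY), $P_\pm:=(2\pi)^{-1/2}\F^{-1}h_\pm\in L^1$. Formula \eqref{W} becomes
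\[
W_\pm(H,H_\Sigma)=(I+\K)\big(I+\mathcal R\,Q(P_\pm)\,\E_\Sigma\big).
\]
The kernel of $\mathcal RQ(P_\pm)\E_\Sigma$ is $P_\pm(x-y)+P_\pm(x+y)\Sigma$. Test (S) applies to it and to $\K$, and the theorem follows.
\end{proof}

\subsection{Boundedness on the line}

\begin{proof}[Proof of Theorems~\ref{mainline} and~\ref{endline}]
For the matrix $\Sigma_1$ in \eqref{SR}, the boundary conditions of $H_{\Sigma_1}$ say that $\mathbf UZ$ and its derivative are continuous at zero. Hence $H_{0,\R}=\mathbf UH_{\Sigma_1}\mathbf U^\dagger$ and
\[
W_\pm(H_\R,H_{0,\R})=\mathbf U\,W_\pm(H,H_{\Sigma_1})\,\mathbf U^\dagger .
\]
The map $\mathbf U$ is an isomorphism of the $L^p$ spaces for $1\le p\le\infty$. By \eqref{SR}, the hypothesis of Theorem~\ref{endline} means that $S(0)=S_\infty=\Sigma_1$. Existence and all the bounds therefore follow from Proposition~\ref{wave} and Subsection~\ref{bhalf}.

Completeness follows in the standard way from the Kuroda--Birman theorem \cite[Theorem XI.9]{RS}, which states that the wave operators exist and are complete when the resolvents differ by a trace class operator. Let $H'$ be $H$ with $V=0$. The resolvents of $H'$ and $H_{\Sigma_1}$ differ by an operator of finite rank, as only the boundary condition changes. The operators $H$ and $H'$ have a common form domain contained in $\mathbf H^{(1)}\subset L^\infty$. So, for large $c$, the operators $X:=|V|^{1/2}(H+c)^{-1}$ and $X':=|V|^{1/2}(H'+c)^{-1}$ are Hilbert--Schmidt. Thus $(H'+c)^{-1}-(H+c)^{-1}=X^\dagger(V/|V|)X'$ is of trace class, where $V/|V|:=0$ at the zeros of $V$.
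\end{proof}

\appendix
\section{The scattering matrix for potentials in $L^1_\gamma$, $\gamma>1$}

With slightly more decay, the identity \eqref{two} improves Proposition~\ref{key} at low energy.

\begin{prop}\label{low}
Assume \eqref{V} and \eqref{AB}, that $V\in L^1_{1+\varepsilon}$ with $0<\varepsilon\le1$, and that $S(0)=\lim_{k\to0}S(k)$ exists. Then $\dot S(k)=O(|k|^{\varepsilon/2-1})$ as $k\to0$.
\end{prop}

The limit always exists \cite{AKW}, but in Theorems~\ref{end} and~\ref{endline} this is part of the hypothesis.

\begin{proof}
As before, we may take $k>0$. Since $\min(y,1/k)\le y^\varepsilon k^{\varepsilon-1}$, estimate \eqref{fest} gives $\int_0^\infty|\Psi_k-\Phi_k|\,dx\le Ck^{\varepsilon-1}$. Hence $|\Delta(l,k)|\le Ck^{\varepsilon-1}$ for $0<k\le l$. By \eqref{ode}, it remains to show that $|I-S_k^2|\le Ck^{\varepsilon/2}$ for small $k$.

Take $l=k^{1-\varepsilon/2}\ge k$ in \eqref{two} and divide by $l$. We obtain
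\begin{equation}\label{prod}
\big|(S_l^\dagger-I)(S_k+I)\big|\le 4k/l+Cl\,k^{\varepsilon-1}\le Ck^{\varepsilon/2}.
\end{equation}
Let $k$ be so small that $|S_l-S_k|\le\sqrt2-1$. Suppose that $S_ku=\lambda u$ with $|u|=1$ and $\operatorname{Re}\lambda\le0$. By unitarity, $|(S_l^\dagger-I)u|\ge|\bar\lambda-1|-|S_l-S_k|\ge1$. Applying the matrix in \eqref{prod} to $u$, we get $|\lambda+1|\le Ck^{\varepsilon/2}$.

Similarly, if $S_lv=\mu v$ with $|v|=1$ and $\operatorname{Re}\mu\ge0$, then $|(S_k^\dagger+I)v|\ge1$. Applying the adjoint of the matrix in \eqref{prod} to $v$, we get $|\mu-1|\le Ck^{\varepsilon/2}\le Cl^{\varepsilon/2}$.

Every small positive number occurs both as a value of $k$ and as a value of $l$. So each eigenvalue of $S_k$ lies within $Ck^{\varepsilon/2}$ of $1$ or of $-1$. Since $S_k$ is unitary, $|I-S_k^2|\le Ck^{\varepsilon/2}$.
\end{proof}

\end{document}
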